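\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Jlin}{J^{\mathrm{lin}}}
\newcommand{\Jtax}{J^{\mathrm{tax}}}
\newcommand{\Jteam}{J^{\mathrm{team}}}

\title{Optimal taxes when traders overreact and learn from prices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask what transaction taxes can achieve in a market where traders have dispersed information, learn from the price and hold diagnostic expectations, when demand schedules are not restricted to be linear. Suppose first that only informed traders are taxed. Then the linear team solution, which the literature treats as the second best, is suboptimal for every value of the parameters. We find the true second-best loss up to a universal constant. It does not depend on the degree of overreaction, and it can be smaller than the linear loss by an unbounded factor. If liquidity suppliers can be taxed as well, the first best can be approached. With position limits, one policy does so for all profiles of over- and underreaction at once, so the regulator needs no information about the biases.
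\end{abstract}

\section*{Introduction}

A price clears the market, and it also tells traders what others know. Traders ignore their effect on both functions, and \cite{vives2017} shows that this creates a pecuniary and a learning externality. \cite{bizzarri2024} add traders who misjudge the strength of news, in the form of the diagnostic expectations of \cite{bordalo2018}. They find that a little overreaction can be socially useful, that a quadratic tax generally fails to restore efficiency, and that the choice between a tax and a subsidy turns on the size of the bias. Two questions remain. How much can policy achieve in such a market? And what does the regulator need to know about the bias?

These papers measure efficiency against the best \emph{linear} demand schedule, and use taxes that keep the equilibrium linear. We keep their economy and drop this restriction. A tax is any function of an agent's own trade and of the price. The regulator collects no reports and never observes the value of the asset. Demand and supply must be continuous in the price and cross exactly once, so no information can be passed on by choosing among several clearing prices. We obtain three results.

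First, the linear benchmark is never the second best (Proposition \ref{never}). For all parameter values and every degree of overreaction, some tax on informed traders gives strictly higher welfare than every linear schedule. This holds even where the two externalities cancel and the Bayesian market has been regarded as efficient. When private signals are precise, the tax removes more than $18\%$ of the supposedly unavoidable loss. The improving schedule alternates between responding to the signal and responding to the price. The market then clears mostly at prices where traders' orders are similar, and rarely at prices where they differ widely.

Second, we determine the second-best loss up to a universal constant on the whole parameter space (Proposition \ref{secondbest}). The lower bound holds for all beliefs and all taxes on informed traders, and explicit schedules match it. The loss is positive, and it has four regimes, two of which are missed by linear analysis. If $\beta$ is the slope of inverse supply and $\gamma$ measures trading costs, the worst-case ratio between the linear loss and the true one has order $(1+\beta/\gamma)^{1/3}$. The optimum is the same for every degree of overreaction. Once taxes are chosen optimally, overreaction has neither a social value nor a social cost.

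Third, if the liquidity suppliers can also be taxed, the loss can be made arbitrarily small (Proposition \ref{firstbest}). If position limits are allowed, the policy can be chosen without any knowledge of the biases, which may differ across traders in an arbitrary way. The reason is that a diagnostic trader errs on the size of a belief revision but never on its sign, and the policy uses only the sign.

The paper connects to three lines of work. The first studies efficiency and policy under dispersed information \citep{angeletos2007,angeletos2009,vives2017}. The closest policy result is by \cite{pavan2023}, who implement efficient trading through taxes that depend on the price and on individual volume. These papers work with linear strategies, and their conclusions are unaffected within that class. For taxes on agents with distorted beliefs, see also \cite{farhi2020} and \cite{davila2023}.

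The second is team theory. Linear rules are optimal in quadratic Gaussian teams with exogenous information \citep{radner1962}. They can fail when actions shape information \citep{witsenhausen1968}, even by an unbounded factor \citep{mitter1999}, and \cite{grover2013} solve Witsenhausen's problem up to a constant. Our problem is different, because the common signal is determined simultaneously with the actions that depend on it. Two ideas in our proofs are borrowed. Averaging over a random phase is the dithering of \cite{schuchman1964}. Our zigzag schedule is a compression wave of the kind that \cite{michor2005} use to make an $L^2$ energy small, and our lower bound follows their observation that a curvature penalty stops this energy from vanishing \citep{michor2005,michor2006}.

The third concerns how much one price can reveal. \cite{jordan1982} and \cite{palvolgyi2016} construct almost fully revealing equilibria with discontinuous prices. \cite{mclean2002} show that informationally small agents can be induced to report what they know at little cost. Proposition \ref{firstbest} uses a continuous, monotone price and no reports. Its price function is built like the inner functions in the superposition theorem of \cite{kolmogorov1957}.

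Section \ref{model} sets out the economy and Section \ref{characterization} shows which schedules taxes can support. Section \ref{effect} contains the welfare results, and Section \ref{conclusion} discusses their limits. Proofs are collected in the Appendix.

\section{The model}\label{model}

The economy is that of \cite{bizzarri2024}. One asset is traded, with value $V\sim\mathcal N(0,\tau_0^{-1})$.

\paragraph{Informed traders} Trader $i\in[0,1]$ observes $s_i=V+\varepsilon_i$, where the errors $\varepsilon_i\sim\mathcal N(0,\tau_\varepsilon^{-1})$ are independent of each other and of the aggregate shocks. Buying $y$ units at price $p$ gives her $(V-p)y-\frac{\gamma}{2}y^2$, with $\gamma>0$. As usual, averages across traders are identified with expectations conditional on the aggregate shocks.

\paragraph{Diagnostic expectations} Let $M(s,p)=\EE(V\mid s_i=s,\,P=p)$ be the Bayesian expectation under the equilibrium price function $P$. A trader with bias $\theta_i>-1$ expects the value to be
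\begin{equation}\label{diagnostic}
M(s_i,p)+\theta_i\big(M(s_i,p)-\EE V\big)=(1+\theta_i)M(s_i,p).
\end{equation}
She overreacts if $\theta_i>0$ and underreacts if $\theta_i<0$.\footnote{Posteriors are not Gaussian under nonlinear prices, so we take \eqref{diagnostic} as the definition. Little depends on this choice. Our welfare bounds use only that the subjective mean is continuous, strictly increasing and of polynomial growth in the signal. Part 2 of Proposition \ref{firstbest} uses only that it has the sign of $M$.} Unless stated otherwise, all traders have the same bias $\theta$.

\paragraph{Liquidity suppliers} A representative price-taking supplier observes a shock $S\sim\mathcal N(0,\tau_S^{-1})$, independent of $V$. Selling $y$ units gives her $(p+\mu_S+S)y-\frac{\beta}{2}y^2$, with $\beta>0$. Without taxes she supplies $(p+\mu_S+S)/\beta$.

\paragraph{Taxes} A policy is a pair of Borel functions $T(y,p)$ and $T_L(y,p)$, paid by a trader and by the supplier respectively when they trade $y$ at price $p$. Negative values are subsidies. The value $+\infty$ is a position limit, which we use only in part 2 of Proposition \ref{firstbest}. Revenue must be finite in each state and is returned lump sum.

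\paragraph{Equilibrium} Demand schedules $D_i(s,p)$ are jointly Borel and grow at most polynomially in $s$, uniformly in $i$ and locally uniformly in $p$. Aggregate demand is $\overline D(V,p)=\int\EE[D_i(s_i,p)\mid V]\dd i$. An equilibrium consists of demand schedules, a supply schedule $\Sigma(S,p)$ and a price function $P(V,S)$ such that:
\begin{enumerate}
\item $D_i(s,p)$ maximizes $\big((1+\theta_i)M(s,p)-p\big)y-\frac\gamma2y^2-T(y,p)$, and $\Sigma(S,p)$ maximizes the supplier's payoff net of $T_L$;
\item $\overline D(V,P(V,S))=\Sigma(S,P(V,S))$ for all $(V,S)$.
\end{enumerate}
Schedules are \emph{regular} if $\overline D$ and $\Sigma$ are continuous in $p$ and, for every $(V,S)$, exactly one price clears the market. An equilibrium is regular if its schedules are. The linear equilibrium of the untaxed market is regular.

\paragraph{The welfare measure} Welfare is total surplus, averaged under the true distribution. In each state, surplus equals
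\[
(V+S+\mu_S)\overline D-\frac{\beta+\gamma}{2}\overline D^2-\frac\gamma2\int(D_i-\overline D)^2\dd i .
\]
The first best gives every trader $D^o=(V+S+\mu_S)/(\beta+\gamma)$. Completing the square yields the welfare loss of \cite{vives2017}, which is valid for any allocation:
\begin{equation}\label{loss}
WL=\frac{\beta+\gamma}{2}\,\EE(\overline D-D^o)^2+\frac\gamma2\,\EE\int(D_i-\overline D)^2\dd i .
\end{equation}
The first term measures errors in the aggregate quantity, and the second the dispersion of trades.

\section{Equilibrium characterization}\label{characterization}

Solving for the equilibrium of a given nonlinear tax is hard, so we work backwards. We choose schedules, compute the price and the beliefs they generate, and then find taxes that make the schedules optimal.

Call a price function \emph{well behaved} if, for every $(v,p)$, there is a unique shock $\mathsf S(v,p)$ with $P(v,\mathsf S(v,p))=p$, the functions $\mathsf S$ and $\partial_p\mathsf S$ are continuous, and $\partial_p\mathsf S$ is negative and bounded. The last two parts of the following lemma are a form of the taxation principle \citep{rochet1985}.

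\begin{lemma}\label{implementation}
Let the price function be well behaved.
\begin{enumerate}
\item $M(s,p)$ is continuous, and strictly increasing in $s$. For each $p$ it has a unique zero $s_0(p)$, and $s_0$ is continuous.
\item Let $D(s,p)$ be continuous and nondecreasing in $s$. Suppose that, for some $\alpha>0$, $D(s,p)-\alpha s$ is bounded in $s$ for each $p$. Then for every $\theta$ there is a finite tax $T$, with $T(0,p)=0$ and finite revenue, under which $D(s,p)$ is the unique optimal trade.
\item Let $\Sigma(S,p)$ be continuous and strictly increasing in $S$. Then there is a tax $T_L$ under which $\Sigma(S,p)$ is the unique optimal supply. It is finite if each $\Sigma(\cdot,p)$ has range $\RR$.
\end{enumerate}
\end{lemma}

A common bias changes the tax that is needed, but not what can be achieved.

\begin{prop}\label{neutral}
Given a tax $T_0$ on traders, let
\begin{equation}\label{debias}
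T_\theta(y,p)=(1+\theta)\,T_0(y,p)+\theta\Big(py+\frac\gamma2y^2\Big).
\end{equation}
For any $T_L$, the equilibria with bias $\theta$ and tax $T_\theta$ coincide with the equilibria with Bayesian traders and tax $T_0$. In particular, the set of allocations that taxes can support does not depend on $\theta$.
\end{prop}

The correction in \eqref{debias} contains the ad valorem term $\theta py$, which a purely quadratic tax lacks. Finding the best policy therefore reduces to finding the second best of the underlying economy.

\section{The effect of taxes}\label{effect}

Until Section \ref{twosided} only informed traders are taxed, so $T_L=0$. This is the setting of the team problem in \cite{vives2017}.

\subsection{The linear benchmark}

The problem depends on three numbers:
\[
\lambda=\frac{\gamma}{\beta+\gamma}\in(0,1),\qquad
\sigma_X^2=\frac{\tau_\varepsilon}{\tau_0},\qquad
\sigma_Z^2=\frac{\gamma^2\tau_\varepsilon}{\beta^2\tau_S}.
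\]
Put $\sigma=\tau_\varepsilon^{-1/2}$. The rescaled shocks $X=V/\sigma$ and $Z=\gamma S/(\beta\sigma)$ have variances $\sigma_X^2$ and $\sigma_Z^2$. Define the rescaled price $q$ and the rescaled schedules $k_i$ by
\[
p=(1-\lambda)\sigma q-\lambda\mu_S,\qquad
D_i(s,p)=\frac{p+\mu_S}{\beta}+\frac\sigma\gamma\,k_i(s/\sigma,q).
\]
Throughout, $\xi$ denotes a standard normal variable. The mean and the dispersion of orders are
\[
K(x,q)=\int\EE\,k_i(x+\xi,q)\dd i,\qquad
d(x,q)=\int\EE\big(k_i(x+\xi,q)-K(x,q)\big)^2\dd i .
\]
We measure losses by $J=2\gamma\tau_\varepsilon\,WL$.

\begin{lemma}\label{normal}
For regular schedules, the clearing price $Q=Q(X,Z)$ solves $K(X,Q)=Z$, and
\begin{equation}\label{J}
J=\lambda\,\EE(Q-X+Z)^2+\EE\,d(X,Q).
\end{equation}
The smallest loss from a common, regular, affine schedule is $\Jlin=\min_a\ell(a)$, where
\[
\ell(a)=\frac{\lambda(1-a)^2}{\sigma_X^{-2}+a^2\sigma_Z^{-2}}+a^2 .
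\]
Every minimizer $a_T$ lies in $(0,1)$. For $a\ge0$, the loss $\ell(a)$ is attained by $k(x,q)=ax-q/\kappa(a)$, with $\kappa(a)=(a\sigma_X^2+\sigma_Z^2)/(a^2\sigma_X^2+\sigma_Z^2)$.
\end{lemma}

The value $\Jlin$ is the benchmark of \cite{vives2017} and \cite{bizzarri2024}, whose loading on private information is $a/\gamma$. The linear equilibrium of the untaxed market loses at least $\Jlin$, whatever the bias.

We compare $\Jlin$ with two unrestricted values. Let $\Jtax$ be the infimum of $J$ over all taxes on traders and their regular equilibria. By Proposition \ref{neutral}, it is independent of $\theta$. Let $\Jteam$ be the infimum over all regular profiles of schedules, whether or not traders find them optimal. Clearly $\Jteam\le\Jtax$.

\subsection{Welfare decomposition}

There is a family of nonlinear schedules whose average loss can be computed exactly. Let $h$ be a Lipschitz function with period $L$ and mean zero. Write $\langle\cdot\rangle$ for the average over a period, and set
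\[
\bar h(z)=\EE\,h(z+\xi),\qquad \delta(z)=\Var\big(\xi-h(z+\xi)\big).
\]
For $0<a\le1$ and $\nu>0$, put $c=a\kappa(a)\in(0,1]$. The \emph{wave schedule} with phase $\omega$ is
\begin{equation}\label{wave}
k_\omega(x,q)=a\Big[x-\frac qc-h\Big(x+\nu\frac qc+\omega\Big)\Big].
\end{equation}

\begin{lemma}\label{decomposition}
Suppose $h'\le1$ almost everywhere and $1+\nu\bar h'>0$ everywhere. Then, for every $\theta$ and $\omega$, the schedule $k_\omega$ is part of a regular equilibrium under a finite tax on traders. Moreover,
\begin{equation}\label{average}
\frac1L\int_0^LJ(k_\omega)\dd\omega=\big(\ell(a)-a^2\big)+\lambda c^2\langle\bar h^2\rangle+a^2\big\langle\delta\,(1+\nu\bar h')\big\rangle .
\end{equation}
Hence some fixed phase has a loss no larger than the right-hand side.
\end{lemma}

The first term is the aggregate error of the linear schedule, and the second is the extra error caused by the wave. The third is dispersion, weighted by how often the market clears at each point of the wave. Where $\bar h'$ is positive, orders respond less to signals, so dispersion tends to be low. At the same points excess demand is steep in the price, so a wide range of supply shocks clears there. Linear schedules cannot exploit this correlation, because their slopes are constant.

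\subsection{Welfare effect}

\begin{prop}\label{never}
For all parameter values and every $\theta>-1$,
\[
\Jtax\le\Jlin-\frac{a_T^2}{2\big(\lambda\kappa(a_T)^2+e-1\big)}<\Jlin .
\]
Strict improvements can be obtained with smooth schedules that are uniformly as close as desired to the linear optimum. Holding the other parameters fixed,
\[
\liminf_{\tau_\varepsilon\to\infty}\frac{\Jlin-\Jtax}{\Jlin}\ge\frac{1}{2(\lambda+e-1)}>0.18 .
\]
\end{prop}

The proof uses a sine wave of amplitude $\eta$, whose frequency in the price is of order $1/\eta$. It distorts the price by order $\eta$, which costs order $\eta^2$. It changes the \emph{density} of the price by order one, which reduces dispersion by order $\eta$. So the linear optimum is not even a local optimum, and no degree of overreaction makes the linear equilibrium constrained efficient.

The gain can exceed the inefficiency studied so far. Take $\gamma=3$, $\beta=2$, $\tau_0=\tau_S=1$ and $\tau_\varepsilon=5$, as in Figure 1(b) of \cite{bizzarri2024}. The Bayesian market has $J\approx0.731$, and correcting both externalities gives $\Jlin\approx0.710$. Proposition \ref{never} gives $\Jtax\le0.601$, so the additional gain is about five times the original one.

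The next result says how far such improvements can go.

\begin{prop}\label{secondbest}
Let
\[
\Lambda=\min\big\{\lambda\sigma_X^2,\ \ \lambda^{1/2}\sigma_Z,\ \ \lambda^{3/5}\sigma_Z^{4/5},\ \ \lambda^{1/3}\big\}.
\]
For all parameter values and every $\theta>-1$,
\[
10^{-6}\Lambda\ \le\ \Jteam\ \le\ \Jtax\ \le\ 4\Lambda .
\]
\end{prop}

We have not tried to optimize the constants. The lower bound concerns $\Jteam$, so it applies to every tax on traders and every model of beliefs, including heterogeneous overreaction, overconfidence and neglect of the price.

Each term of $\Lambda$ corresponds to a policy. If the value is nearly known, it suffices to ignore private signals, at a loss of $\lambda\sigma_X^2$. If supply noise is small, a linear schedule with a small loading achieves order $\lambda^{1/2}\sigma_Z$. The other two terms come from a zigzag, which is \eqref{wave} with $\nu=1$ and $h'=\pm1$. At almost every signal and price, this schedule $k$ responds to one of the two and ignores the other. Dispersion then matters only when the market clears near a corner of the zigzag, which has probability of order $1/L$. With $a=1$, balancing this against an aggregate error of order $\lambda L^2$ gives $\lambda^{1/3}$. Choosing $a$ as well gives $\lambda^{3/5}\sigma_Z^{4/5}$.

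\begin{cor}\label{ratio}
For fixed $\beta$ and $\gamma$,
\[
\frac25\Big(1+\frac\beta\gamma\Big)^{1/3}\le\ \sup_{\tau_0,\tau_\varepsilon,\tau_S}\frac{\Jlin}{\Jtax}\ \le 2\cdot10^{6}\Big(1+\frac\beta\gamma\Big)^{1/3}.
\]
\end{cor}

The linear benchmark thus gives the right order of magnitude when $\beta/\gamma$ is bounded. As supply becomes inelastic, it can overstate the unavoidable loss by an arbitrarily large factor.

\subsection{Taxing both sides of the market}\label{twosided}

The baseline tax of \cite{bizzarri2024} also falls on the supplier. When both taxes can be chosen freely, the lower bound of Proposition \ref{secondbest} disappears.

\begin{prop}\label{firstbest}
Fix $\epsilon>0$.
\begin{enumerate}
\item For every common bias $\theta>-1$, there are finite taxes $(T,T_L)$ with a regular equilibrium in which $WL<\epsilon$.
\item There is a single policy $(T,T_L)$, with position limits, such that every measurable profile of biases $\theta_i>-1$ admits a regular equilibrium with $WL<\epsilon$. The schedules, the price function and the allocation are the same for all profiles.
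\end{enumerate}
In both cases the price is continuous, strictly increasing in $V$ and strictly decreasing in $S$.
\end{prop}

With untaxed supply, the price is tied to the quantity by the supply curve. A tax on the supplier cuts this tie. The price can then be the difference of two smoothed staircases, one in $V$ and one in $S$, with steps of different heights. With high probability it identifies both shocks up to a small error, and so it identifies a target position close to $D^o$.

In part 2, each trader must hold a position in a narrow band around the target, and her trading costs are refunded. She picks the top of the band if her belief is above the prior mean, and the bottom if it is below. By \eqref{diagnostic}, this choice does not depend on her bias. The share of traders at the top is then a known increasing function of $V$, and the supplier's tax converts that share into the desired price. Neither the regulator nor the traders need to know how biases are distributed.

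\section{Conclusion}\label{conclusion}

The social value of overreaction comes from restrictions on policy. With unrestricted taxes on traders, a common bias has no effect on attainable welfare, and attainable welfare is always above the linear benchmark. With instruments on both sides of the market, the first best can be approached without measuring the biases at all.

The results have limits. The clearing price is unique given the schedules, but we do not show that each policy has a unique equilibrium. The exact value of $\Jtax$ remains open, as does the best tax on traders alone when biases are unknown. Finally, the policy of Proposition \ref{firstbest} is intrusive, and it reads $V$ from very small changes in demand. It marks what is possible with a continuum of traders, and we do not know how much of the gain survives with finitely many traders or a discrete price grid.

\appendix
\clearpage
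\section*{Appendix}

\section{Proofs}

\subsection{Proof of Lemma \ref{implementation}}

\emph{Part 1.} Let $f_V$ and $f_S$ be the densities of the shocks. The law $\pi_p$ of $V$ given $P=p$ has density proportional to
\[
f_V(v)\,f_S(\mathsf S(v,p))\,|\partial_p\mathsf S(v,p)| .
\]
This function is positive, continuous and bounded by a multiple of $f_V$. Observing $s$ reweights it by $\exp(-\tau_\varepsilon(v-s)^2/2)$. By dominated convergence, $M$ is continuous and $\partial_sM=\tau_\varepsilon\Var(V\mid s,p)>0$.

The sign of $M$ is that of $\int v\exp(\tau_\varepsilon sv-\tau_\varepsilon v^2/2)\,\pi_p(\mathrm dv)$. Since $\pi_p$ gives positive mass to both half-lines, this integral tends to $\pm\infty$ as $s\to\pm\infty$. So there is a unique zero, and it is continuous in $p$ because $M$ is continuous and strictly monotone in $s$.

We also need a growth bound. The reweighting factor is a decreasing function of $(v-s)^2$, so $\EE[(V-s)^2\mid s,p]\le\int(v-s)^2\pi_p(\mathrm dv)$. Hence $M(\cdot,p)$ grows at most linearly.

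\emph{Part 2.} Let $s^*(u,p)=\inf\{s:D(s,p)\ge u\}$. This function is finite and Borel, and it grows at most linearly in $u$. Define
\[
T(y,p)=\int_0^y\big[(1+\theta)M(s^*(u,p),p)-p-\gamma u\big]\dd u .
\]
The objective of a trader with signal $s$ becomes
\[
(1+\theta)\int_0^y\big[M(s,p)-M(s^*(u,p),p)\big]\dd u .
\]
By continuity and monotonicity of $D$, we have $s^*(u,p)<s$ for $u<D(s,p)$ and $s^*(u,p)>s$ for $u>D(s,p)$. The integrand is positive in the first case and negative in the second, so $D(s,p)$ is the unique maximizer. Finally, $T(D(s,p),p)$ grows at most quadratically in $s$, so revenue is finite in every state.

\emph{Part 3.} The range of $\Sigma(\cdot,p)$ is an open interval. Let $S^*(\cdot,p)$ be the inverse function. On that interval, set
\[
T_L(y,p)=\int_{\Sigma(0,p)}^y\big[p+\mu_S+S^*(u,p)-\beta u\big]\dd u,
\]
and set $T_L=+\infty$ outside it. The supplier's objective has derivative $S-S^*(y,p)$ in $y$. It changes sign from positive to negative at $y=\Sigma(S,p)$. \qed

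\subsection{Proof of Proposition \ref{neutral}}

For any price function,
\[
\big((1+\theta)M-p\big)y-\frac\gamma2y^2-T_\theta(y,p)=(1+\theta)\Big[(M-p)y-\frac\gamma2y^2-T_0(y,p)\Big].
\]
Since $1+\theta>0$, the two problems have the same solutions. The supplier's problem and market clearing do not involve $\theta$. Schedules have polynomial growth, so revenue is finite under $T_\theta$ exactly when it is finite under $T_0$. The map $T_0\mapsto T_\theta$ is a bijection on taxes, which gives the last claim. \qed

\subsection{Proof of Lemma \ref{normal}}

Supply equals $(p+\mu_S)/\beta+(\sigma/\gamma)Z$, so the market clears when $K(X,q)=Z$. At that price,
\[
\overline D=\frac{\sigma Q+\mu_S}{\beta+\gamma}+\frac S\beta,\qquad
\overline D-D^o=\frac{\sigma(Q-X+Z)}{\beta+\gamma},\qquad
\int(D_i-\overline D)^2\dd i=\frac{\sigma^2}{\gamma^2}\,d(X,Q).
\]
Substituting in \eqref{loss} gives \eqref{J}.

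A regular affine schedule with slope $a$ in $x$ has $d=a^2$, and its price is an affine function of $aX-Z$. The first term of \eqref{J} is therefore at least
\[
\lambda\Var(X-Z\mid aX-Z)=\lambda(1-a)^2\Var(X\mid aX-Z)=\ell(a)-a^2 .
\]
Equality holds when $Q=\EE(X-Z\mid aX-Z)=\kappa(a)(aX-Z)$, which is the price generated by $ax-q/\kappa(a)$. Finally, $\ell(-a)>\ell(a)$ for $a>0$, $\ell(a)>\ell(1)$ for $a>1$, and $\ell'(0)<0<\ell'(1)$. So the minimum is attained, and only in $(0,1)$. \qed

\subsection{Proof of Lemma \ref{decomposition}}

Write $z=x+\nu q/c+\omega$. Then
\[
K(x,q)=a\big[x-q/c-\bar h(z)\big],\qquad
\partial_qK=-\frac ac\big(1+\nu\bar h'(z)\big),\qquad
d(x,q)=a^2\delta(z).
\]
The derivative $\partial_qK$ is continuous, negative and bounded, and $\bar h$ is bounded. So the schedule is regular and its price function is well behaved. Since $h'\le1$, the schedule is nondecreasing in $x$, and $k_\omega-ax$ is bounded in $x$. Part 2 of Lemma \ref{implementation} provides the tax.

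Fix $(X,Z)$, and put $Y=X-Z/a$ and $\zeta=X+\nu Q/c+\omega$. Market clearing reads $Q=cY-c\bar h(\zeta)$, which implies
\[
\zeta+\nu\bar h(\zeta)=X+\nu Y+\omega .
\]
The left-hand side is an increasing diffeomorphism in $\zeta$ that commutes with translation by $L$. So $\zeta$ covers exactly one period as $\omega$ does. Changing variables, for every continuous $L$-periodic function $g$ we get
\begin{equation}\label{phase}
\frac1L\int_0^Lg(\zeta)\dd\omega=\big\langle g\,(1+\nu\bar h')\big\rangle .
\end{equation}
The right-hand side does not depend on $(X,Z)$.

The functions $\bar h\bar h'$ and $\bar h^2\bar h'$ are derivatives of periodic functions, so they average to zero. By \eqref{phase}, $\bar h(\zeta)$ has mean $0$ and second moment $\langle\bar h^2\rangle$ over $\omega$. Therefore
\[
\frac1L\int_0^L(Q-X+Z)^2\dd\omega=(cY-X+Z)^2+c^2\langle\bar h^2\rangle .
\]
Since $cY=\kappa(a)(aX-Z)$, we have $\lambda\,\EE(cY-X+Z)^2=\ell(a)-a^2$. Applying \eqref{phase} to $g=\delta$ gives the last term of \eqref{average}. \qed

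\subsection{Proof of Proposition \ref{never}}

Take $a=a_T$, $\kappa=\kappa(a_T)$ and $h(z)=\eta\sin z$, with $0<\eta<1$. Let $\rho=e^{-1/2}$, so that $\bar h(z)=\eta\rho\sin z$. For $r\in(0,1)$, set $\nu=r/(\eta\rho)$. Then $1+\nu\bar h'=1+r\cos z>0$, and Lemma \ref{decomposition} applies.

We have $\EE[\xi\sin(z+\xi)]=\rho\cos z$ and $\EE\sin^2(z+\xi)=\frac12(1-\rho^4\cos2z)$. Hence
\[
\delta(z)=1-2\eta\rho\cos z+\frac{\eta^2}{2}\big[1-\rho^2+(\rho^2-\rho^4)\cos2z\big],
\]
and so
\[
\big\langle\delta\,(1+r\cos z)\big\rangle=1-r\eta\rho+\frac{\eta^2}{2}(1-\rho^2).
\]
Also $\lambda c^2\langle\bar h^2\rangle=\lambda a^2\kappa^2\eta^2\rho^2/2$, and $1-\rho^2=\rho^2(e-1)$. By \eqref{average}, some phase satisfies
\[
J(k_\omega)\le\Jlin+a^2\Big[\frac{(\eta\rho)^2}{2}\big(\lambda\kappa^2+e-1\big)-r\,\eta\rho\Big].
\]
For fixed $r$, the bracket is negative for all small $\eta$, and $k_\omega$ differs from the linear optimum by at most $a\eta$. This proves the claim about nearby schedules.

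The bracket is smallest at $\eta\rho=r/(\lambda\kappa^2+e-1)$. This choice is allowed, because it gives $\eta<\sqrt e/(e-1)<1$. The bracket then equals $-r^2/\big(2(\lambda\kappa^2+e-1)\big)$, and letting $r\uparrow1$ proves the main bound.

As $\tau_\varepsilon\to\infty$, both $\sigma_X$ and $\sigma_Z$ diverge. From $\ell(a_T)\le\ell(1)=1$ we get $\lambda(1-a_T)^2\le\sigma_X^{-2}+\sigma_Z^{-2}$, so $a_T\to1$. Since $1\le\kappa\le1/a_T$ and $a_T^2\le\Jlin\le1$, we also have $\kappa\to1$ and $\Jlin\to1$. The limit bound follows, because $1/(2e)>0.18$. \qed

\subsection{Proof of Proposition \ref{secondbest}}

\paragraph{Upper bound} Evaluating $\ell$ at $a=0$, at $a=1$ and at $a^2=\min\{1,\lambda^{1/2}\sigma_Z\}$ gives
\begin{equation}\label{linbound}
\Jtax\le\Jlin\le2\min\big\{\lambda\sigma_X^2,\ \lambda^{1/2}\sigma_Z,\ 1\big\}.
\end{equation}

For the other two terms of $\Lambda$, let $\nu=1$ and let $h$ be the triangle wave with period $L$, mean zero and slopes $\pm1$. By Jensen's inequality, $\langle\bar h^2\rangle\le\langle h^2\rangle=L^2/48$. Put $w(z)=\Pr(h'(z+\xi)=1)\in(0,1)$. Then $1+\bar h'=2w>0$, so Lemma \ref{decomposition} applies. The Gaussian Poincar\'e inequality, $\Var g(\xi)\le\EE g'(\xi)^2$, gives
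\[
\delta(z)\le\EE\big(1-h'(z+\xi)\big)^2=4(1-w(z)).
\]
Let $\xi'$ be an independent copy of $\xi$. The number $2w(1-w)$ is the probability that $h'(z+\xi)\ne h'(z+\xi')$, which requires a corner of $h$ between the two points. There are two corners per period, so
\[
\langle2w(1-w)\rangle\le\frac{2\,\EE|\xi-\xi'|}{L}=\frac{4}{\sqrt\pi\,L},\qquad
\langle\delta\,(1+\bar h')\rangle\le\frac{16}{\sqrt\pi\,L}\le\frac{10}{L}.
\]
Using $c\le1$ in \eqref{average}, we obtain, for all $0<a\le1$ and $L>0$,
\[
\Jtax\le\frac{\lambda(1-a)^2\sigma_Z^2}{a^2}+\frac{\lambda L^2}{48}+\frac{10a^2}{L}.
\]
The choice $a=1$, $L=6\lambda^{-1/3}$ gives
\begin{equation}\label{cuberoot}
\Jtax\le\tfrac52\,\lambda^{1/3}.
\end{equation}
If $\lambda\sigma_Z^3>1$, then $\lambda^{3/5}\sigma_Z^{4/5}>\lambda^{1/3}$ and nothing more is needed. Otherwise put $u=(\sigma_Z^2/\lambda)^{1/5}$, and choose $a=\sigma_Z/u\le1$ and $L=6u$. This gives
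\[
\Jtax\le\big(1+\tfrac34+\tfrac53\big)\lambda u^2\le4\lambda^{3/5}\sigma_Z^{4/5}.
\]
So $\Jtax\le4\Lambda$ in all cases.

\paragraph{Lower bound} Fix any regular profile of schedules. For each price $q$, the states that clear at $q$ form the curve $z=K(x,q)$. We show that accurate prices force some of these curves to climb across each small rectangle of states, and that this is costly in dispersion.

\medskip
\emph{Step 1: preliminaries.} Differentiating the Gaussian kernel gives
\[
K_x=\int\EE\big[k_i(x+\xi,q)\,\xi\big]\dd i,\qquad
K_{xx}=\int\EE\big[k_i(x+\xi,q)\,(\xi^2-1)\big]\dd i .
\]
The functions $1$, $\xi$ and $(\xi^2-1)/\sqrt2$ are orthonormal. By Bessel's inequality,
\begin{equation}\label{bessel}
d\ge K_x^2+\tfrac12K_{xx}^2 .
\end{equation}
By the growth condition, every $x$-derivative of $K$ is bounded on compact sets. Since $K$ is continuous in $q$, the Arzel\`a--Ascoli theorem shows that $K$, $K_x$ and $K_{xx}$ are jointly continuous.

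Regularity means that $K(x,\cdot)$ is a continuous bijection of $\RR$, so it is strictly monotone. The direction is the same for all $x$, because $K(x,1)-K(x,0)$ is continuous and never zero. It follows that $Q(x,z)$ is continuous.

\medskip
\emph{Step 2: a functional controlled by dispersion.} Let $0<H\le L$ and $m=H/L$, and consider a rectangle
\[
R=[x_0-L,x_0+L]\times[z_0-H,z_0+H].
\]
Choose a $C^1$ function $\chi_0:\RR\to[0,1]$ that equals $1$ on $[-\frac12,\frac12]$, vanishes outside $(-1,1)$ and has $|\chi_0'|\le3$. Put $\chi(x,z)=\chi_0\big(\frac{x-x_0}{L}\big)\chi_0\big(\frac{z-z_0}{H}\big)$.

Let $F$ be the even convex function with $F(0)=F'(0)=0$ and $F''(u)=\min\{|u|,m\}$. Then $F(u)=|u|^3/6$ for $|u|\le m$. For all $u$,
\[
F''(u)\le|u|,\qquad |F'(u)|\le\frac{u^2}{2},\qquad 0\le uF'(u)-F(u)\le\frac{mu^2}{2}.
\]
For a $C^2$ function $f$, define $\Phi[f]=\int\chi(x,f(x))F(f'(x))\dd x$. Integrating by parts, the derivative of $\Phi$ in a direction $g$ is $\int\mathcal E[f]\,g\dd x$, where
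\[
\mathcal E[f]=\chi_z\,\big(F(f')-f'F'(f')\big)-\chi_x\,F'(f')-\chi\,F''(f')f'' .
\]
This expression vanishes when $(x,f(x))\notin R$. Since $m/H=1/L$, it also satisfies
\begin{equation}\label{euler}
|\mathcal E[f]|\le\frac3Lf'^2+|f'f''|\le\Big(1+\frac3L\Big)\Big(f'^2+\tfrac12f''^2\Big).
\end{equation}
We claim that, for every $q_*$,
\begin{equation}\label{calibration}
\Phi[K(\cdot,q_*)]\le\Big(1+\frac3L\Big)\iint_Rd\big(x,Q(x,z)\big)\dd x\dd z .
\end{equation}
Choose $q_0$ outside the compact set $Q(R)$. The curve $K(\cdot,q_0)$ misses $R$, so $\Phi[K(\cdot,q_0)]=0$. Take a partition $q_0,\dots,q_n=q_*$ of the interval between $q_0$ and $q_*$, and let $f_{j,t}=(1-t)K(\cdot,q_{j-1})+tK(\cdot,q_j)$. Then
\[
\Phi[K(\cdot,q_*)]=\sum_{j=1}^n\int_0^1\!\!\int_{x_0-L}^{x_0+L}\mathcal E[f_{j,t}](x)\,\big(K(x,q_j)-K(x,q_{j-1})\big)\dd x\dd t .
\]
The expression $\mathcal E[f]$ is a continuous function of $(x,f,f',f'')$. On compact sets, $K$, $K_x$ and $K_{xx}$ are uniformly continuous, and $K$ is bounded and monotone in $q$. So, as the mesh tends to zero, the sum converges to the Stieltjes integral
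\[
\int_{x_0-L}^{x_0+L}\!\int_{q_0}^{q_*}\mathcal E[K(\cdot,q)](x)\,K(x,\mathrm dq)\dd x .
\]
Substituting $z=K(x,q)$ and applying \eqref{euler} and \eqref{bessel} proves \eqref{calibration}.

\medskip
\emph{Step 3: every rectangle is costly.} We claim that
\begin{equation}\label{box}
\iint_R\big[\lambda(Q-x+z)^2+d(x,Q)\big]\dd x\dd z\ge\frac{LH}{12288}\,\min\Big\{\lambda L^2,\ m^2\min\{1,1/L\}\Big\}.
\end{equation}
Suppose first that $K$ is decreasing in $q$. Consider the subrectangles
\begin{align*}
R_1&=\big[x_0-\tfrac L2,\,x_0-\tfrac L4\big]\times\big[z_0-\tfrac H8,\,z_0-\tfrac H{16}\big],\\
R_2&=\big[x_0+\tfrac L4,\,x_0+\tfrac L2\big]\times\big[z_0+\tfrac H{16},\,z_0+\tfrac H8\big].
\end{align*}
Each has area $LH/64$. If $|Q-x+z|>L/8$ throughout one of them, the left-hand side of \eqref{box} is at least $\lambda L^2\cdot LH/4096$, and the claim holds.

Otherwise there are points $(x_j,z_j)\in R_j$ whose prices $Q_j$ satisfy $|Q_j-x_j+z_j|\le L/8$. We have $(x_2-z_2)-(x_1-z_1)\ge L/2-H/4\ge L/4$, so $Q_2\ge Q_1$. The curve $f=K(\cdot,Q_1)$ therefore satisfies
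\begin{equation}\label{climb}
f(x_1)=z_1,\qquad f(x_2)\ge K(x_2,Q_2)=z_2\ge z_1+H/8 .
\end{equation}
If $K$ is increasing in $q$, exchange the $x$-intervals of $R_1$ and $R_2$. The same argument then gives either the claim or two points with $Q_1\ge Q_2$, and \eqref{climb} holds again.

By \eqref{climb}, there is an interval $I$ between $x_1$ and $x_2$ on which $f$ stays in $[z_1,z_2]$ and passes from one endpoint to the other. On $I$ we have $\chi(x,f(x))=1$. Moreover, $|I|\le L$ and $\int_I|f'|\ge H/8$. Since $F$ is convex with $F(0)=0$, Jensen's inequality gives
\[
\Phi[f]\ge L\,F\Big(\frac m8\Big)=\frac{Lm^3}{3072}.
\]
By \eqref{calibration}, the integral of $d(x,Q)$ over $R$ is at least $LHm^2/(3072(L+3))$. Since $1/(L+3)\ge\frac14\min\{1,1/L\}$, this proves \eqref{box}.

\medskip
\emph{Step 4: summing over rectangles.} Choose
\[
L=\sqrt{\Lambda/\lambda}=\min\big\{\sigma_X,\ (\sigma_Z^2/\lambda)^{1/4},\ (\sigma_Z^2/\lambda)^{1/5},\ \lambda^{-1/3}\big\},\qquad H=\min\{L,\sigma_Z\}.
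\]
Then
\[
m^2\min\{1,1/L\}=\min\big\{1,\ L^{-1},\ \sigma_Z^2L^{-2},\ \sigma_Z^2L^{-3}\big\}.
\]
Each of these four numbers is at least $\lambda L^2=\Lambda$. For the first, this is because $\Lambda\le\lambda^{1/3}<1$, and for the others it follows from the choice of $L$. So the right-hand side of \eqref{box} equals $LH\Lambda/12288$.

The set $[-\sigma_X,\sigma_X]\times[-\sigma_Z,\sigma_Z]$ contains
\[
\lfloor\sigma_X/L\rfloor\,\lfloor\sigma_Z/H\rfloor\ge\frac{\sigma_X\sigma_Z}{4LH}
\]
translates of $R$ with disjoint interiors. On this set the density of $(X,Z)$ is at least $1/(2\pi e\,\sigma_X\sigma_Z)$. By \eqref{J},
\[
J\ge\frac{\Lambda}{8\pi e\cdot12288}\ge10^{-6}\Lambda .
\]
\qed

\subsection{Proof of Corollary \ref{ratio}}

Recall that $\lambda^{-1}=1+\beta/\gamma$. The proof of Proposition \ref{never} shows that $\Jlin\to1$ as $\tau_\varepsilon\to\infty$. Together with \eqref{cuberoot}, this gives the lower bound.

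For the upper bound, note that
\[
\min\{\lambda^{1/2}\sigma_Z,1\}\le(\lambda^{1/2}\sigma_Z)^{4/5}=\lambda^{-1/5}\cdot\lambda^{3/5}\sigma_Z^{4/5}.
\]
Comparing \eqref{linbound} with each term of $\Lambda$ then gives $\Jlin\le2\lambda^{-1/3}\Lambda$. Proposition \ref{secondbest} gives $\Jtax\ge10^{-6}\Lambda$. \qed

\subsection{Proof of Proposition \ref{firstbest}}

\paragraph{The price function} We first construct a well-behaved price function $P$ and a continuous function $b$ such that $\EE(b(P)-D^o)^2$ is as small as desired.

Divide $[-A,A]$ into $N$ intervals of equal length. Shrink each one slightly about its midpoint, to obtain disjoint closed intervals $I_1<\dots<I_N$ with union $U$. Choose $C^1$ functions $\varphi$ and $\psi$, with positive derivatives that equal $1$ outside a compact set, such that
\[
\varphi(I_j)\subset\big(j,\ j+\tfrac14\big),\qquad \psi(I_j)\subset\big(Nj,\ Nj+\tfrac14\big),\qquad j=1,\dots,N .
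\]
Define
\[
P(V,S)=\varphi(V)-\psi(S).
\]
This price is continuous and has the stated monotonicity. It is well behaved, with $\mathsf S(v,p)=\psi^{-1}(\varphi(v)-p)$.

On $I_j\times I_l$, the price is within $\frac14$ of the integer $j-Nl$, and these $N^2$ integers are distinct. So there is a continuous function $b$, bounded by $(2A+|\mu_S|)/(\beta+\gamma)$, that is constant within $\frac14$ of each $j-Nl$ and equal there to the value of $D^o$ at the center of $I_j\times I_l$. Then
\[
(\beta+\gamma)\,|b(P)-D^o|\le
\begin{cases}
2A/N&\text{on }U\times U,\\
2A+2|\mu_S|+|V|+|S|&\text{everywhere.}
\end{cases}
\]
First choose $A$ large, so that by the Gaussian tails the complement of $[-A,A]^2$ contributes little to $\EE(b(P)-D^o)^2$. Then choose $N$ large, and finally make the gaps between the intervals small. In this way we obtain
\begin{equation}\label{decode}
(\beta+\gamma)\,\EE\big(b(P)-D^o\big)^2<\epsilon/2 .
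\end{equation}

Let $\mathsf V(S,p)=\varphi^{-1}(p+\psi(S))$. It is continuous, and it is an increasing bijection of $\RR$ in $S$. Suppose that an aggregate demand $\overline D(V,p)$ is continuous and strictly increasing in $V$, and define
\begin{equation}\label{supply}
\Sigma(S,p)=\overline D\big(\mathsf V(S,p),p\big).
\end{equation}
Excess demand at $p$ then has the sign of $V-\mathsf V(S,p)$, which is the sign of $P(V,S)-p$. So the schedules are regular and the unique clearing price is $P(V,S)$. Also, $\Sigma$ is continuous and strictly increasing in $S$. By part 3 of Lemma \ref{implementation}, it is optimal under some tax $T_L$. It remains to choose the demand side.

\paragraph{Part 1} For $\Delta>0$, let $D(s,p)=b(p)+\Delta s$. By part 2 of Lemma \ref{implementation}, this schedule is optimal under a finite tax. Aggregate demand is $b(p)+\Delta V$, so the supply \eqref{supply} has range $\RR$ and $T_L$ is finite. By \eqref{loss} and \eqref{decode},
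\[
WL\le(\beta+\gamma)\Big[\EE(b(P)-D^o)^2+\frac{\Delta^2}{\tau_0}\Big]+\frac{\gamma\Delta^2}{2\tau_\varepsilon}<\epsilon
\]
for $\Delta$ small enough.

\paragraph{Part 2} For $\Delta>0$, let
\[
T(y,p)=
\begin{cases}
-py-\dfrac\gamma2y^2&\text{if }|y-b(p)|\le\Delta,\\[6pt]
+\infty&\text{otherwise.}
\end{cases}
\]
Under the price function $P$, trader $i$ maximizes $(1+\theta_i)M(s_i,p)\,y$ over $[b(p)-\Delta,\,b(p)+\Delta]$. By part 1 of Lemma \ref{implementation}, for every $\theta_i>-1$ a solution is
\[
D(s_i,p)=b(p)+\Delta\,\operatorname{sign}\big(s_i-s_0(p)\big),
\]
and it is the only solution when $s_i\ne s_0(p)$. The threshold $s_0$ is continuous and is determined by $P$ alone. Aggregate demand is
\[
\overline D(V,p)=b(p)+\Delta\Big[2\Pr\big(\xi<\sqrt{\tau_\varepsilon}\,(V-s_0(p))\big)-1\Big].
\]
It is continuous, strictly increasing in $V$, and independent of the biases. Hence the supply \eqref{supply} and the tax $T_L$ are also independent of the biases. Revenue is finite, because trades at each price are bounded. The same schedules and price function therefore form a regular equilibrium for every profile $(\theta_i)$.

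All trades are within $\Delta$ of $b(P)$. By \eqref{loss} and \eqref{decode},
\[
WL\le(\beta+\gamma)\big[\EE(b(P)-D^o)^2+\Delta^2\big]+\frac\gamma2\Delta^2<\epsilon
\]
for $\Delta$ small enough. \qed

\end{document}
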